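\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
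\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title{Smoothness of Sheets of Classical Lie Algebras in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sheets of the orthogonal and symplectic Lie algebras are smooth, over an algebraically closed field of any characteristic. Away from characteristic $2$ they all are, as Im Hof proved over the complex numbers. In characteristic $2$ this fails in each of the types $\mathrm B$, $\mathrm C$ and $\mathrm D$. We show that every sheet nevertheless has a smooth normalisation, and we classify the singular sheets. In type $\mathrm D$, for example, the sheets are indexed by graphs, and the smooth ones correspond to forests. Finally, for any connected reductive group in any characteristic, we prove that the normalisation of every sheet is rationally smooth.
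\end{abstract}
\maketitle

\section{Introduction}

Borho and Kraft \cite{BK79} began the systematic study of the \emph{sheets} of the Lie algebra $\g$ of a connected reductive group $G$. These are the irreducible components of the level sets $\g_{(m)}=\{x\in\g\mid\dim\C_Gx=m\}$. In characteristic $0$, Borho \cite{B81} classified the sheets and parametrised the orbits in each of them. The basic geometric question about a sheet is whether it is smooth. For $\mathfrak{sl}_n$ this was answered positively by Kraft and Luna \cite{Kr78} and by Peterson \cite{P78}; see also \cite{Bo89}. The complex orthogonal and symplectic Lie algebras were treated much later, in the thesis of Im Hof \cite{IH05}, who showed that their sheets are smooth too. There is a singular sheet in type $\mathrm G_2$ (see \cite{BH16}).

Now let $\K$ be an algebraically closed field of characteristic $p\geq0$. Spaltenstein \cite{S82} proved that each sheet of a classical Lie algebra contains a unique nilpotent orbit, even for $p=2$. Premet and Stewart \cite{PS18} extended Borho's classification to good characteristic, under the Standard Hypotheses. Recently, Summerfield \cite{Su25} developed the theory of decomposition classes and sheets with no restriction on $p$. The description of closures given there applies to Levi-type classes, since it relies on parabolic subgroups. We know of no earlier treatment of the smoothness of orthogonal or symplectic sheets for $p>0$.

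In this paper we solve the smoothness problem for these Lie algebras in every characteristic, including for the sheets which are not Levi-type. In \S\ref{S:odd} we obtain the following.

\begin{maintheorem}\label{M:odd}
Suppose $p\neq2$, and $G$ is $\SO_N$ or $\Sp_{2n}$. Then every sheet of $\g$ is smooth.
\end{maintheorem}

The argument is a reduction of hermitian matrices of power series, and it also gives a short proof of Im Hof's theorem. For $p=2$ the statement is false, and the correct replacement is as follows.

\begin{maintheorem}\label{M:norm}
Suppose $p=2$, and $G$ is $\SO_N$ or $\Sp_{2n}$. Then the normalisation of every sheet of $\g$ is smooth. In particular, a sheet is smooth if and only if it is normal.
\end{maintheorem}

To say which sheets are smooth when $p=2$, we define a \emph{sheet datum} $\Gamma$ for each group.
\begin{itemize}
\item For $\SO_{2n}$, it is a multigraph on the vertex set $\{0,1,2,\dots\}$, with $m_{kl}$ edges joining $k$ to $l$ (for $k\geq l$), such that $m_{00}=0$ and $\sum(k+l)m_{kl}=n$.
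\item For $\SO_{2n+1}$, it is a multigraph with $m_{00}=0$, together with integers $c_1\geq c_2\geq0$, such that $c_1+c_2+\sum(k+l)m_{kl}=n$.
\item For $\Sp_{2n}$, it is a pair of partitions $(\alpha,\beta)$ with $|\alpha|+|\beta|=n$.
\end{itemize}
We show in \S\ref{S:two} that these data index the sheets, up to $\mathrm O_{2n}$-conjugacy in the first case. The \emph{underlying graph} of a multigraph is obtained by deleting the loops and forgetting multiplicities. We prove Theorem~\ref{M:norm} and the following classification together, in \S\ref{S:orth} and \S\ref{S:symp}.

\begin{maintheorem}\label{M:class}
Suppose $p=2$, and $S$ is a sheet with datum $\Gamma$.
\begin{itemize}
\item[(i)] If $G=\SO_{2n}$, then $S$ is smooth if and only if the underlying graph of $\Gamma$ is a forest.
\item[(ii)] If $G=\SO_{2n+1}$, then $S$ is smooth if and only if the underlying graph of $\Gamma$ is a forest and $m_{kl}=0$ for all $k\geq l>c_1$.
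\item[(iii)] If $G=\Sp_{2n}$, then $S$ is smooth if and only if $\alpha=\emptyset$, or $\beta=\emptyset$, or both $\alpha_2=0$ and $\beta_1=\beta_2$.
\end{itemize}
\end{maintheorem}

Thus $\mathfrak{so}_{2n}$ has a singular sheet exactly when $p=2$ and $n\geq6$, while $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$ have one exactly when $p=2$ and $n\geq2$. We also find a sheet of $\mathfrak{so}_{16}$ which is not unibranch, and for which Borho's parametrisation of orbits breaks down (Corollary~\ref{C:branch}).

We do not classify the singular sheets of the exceptional Lie algebras. However, we show in \S\ref{S:rat} that a cohomological form of Theorem~\ref{M:norm} holds for all groups.

\begin{maintheorem}\label{M:rat}
Suppose $G$ is a connected reductive group, in any characteristic, and $\fJ\subseteq\g$ is a decomposition class. Then the normalisation of $\overline{\fJ}^{\,\reg}$ is rationally smooth. In particular, so is the normalisation of every sheet.
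\end{maintheorem}

Appendix~\ref{App} examines the smallest singular symplectic sheet directly.

\section{Preliminaries}

\subsection{Notation}
We follow the notation of \cite{Su25}; our sheets are called stabiliser sheets there. Locally closed subsets carry their reduced structure. For $X\subseteq\g$, we write $X^\reg$ for the set of points of $X$ whose stabilisers have the least dimension.

A partition $\mu$ has size $|\mu|$, number of parts $\ell(\mu)$, and column lengths $\mu_1^*\geq\mu_2^*\geq\cdots$. Partitions are ordered by dominance and added part by part. We write $[c]=(1^c)$ for a single column, and $\mu\cup(1)$ for $\mu$ with an extra part equal to $1$.

Normalisation commutes with smooth base change. Hence the pointwise properties of being smooth, normal or unibranch, and of having a smooth normalisation, pass in both directions along smooth morphisms.

\subsection{Decomposition Classes and Sheets}\label{SS:dec}
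Let $x=x_{\mathrm s}+x_{\mathrm n}\in\g$, and let $\z$ be the centre of the centraliser of $x_{\mathrm s}$ in $\g$. If $x_{\mathrm s}$ lies in the Lie algebra $\mathfrak t$ of a maximal torus, then $\z\subseteq\mathfrak t$. All elements of $\z^\reg$ have the same connected stabiliser. The decomposition class of $x$ is $\fJ_Gx=G\cdot(\z^\reg+x_{\mathrm n})$. It lies in one level set and has dimension $\dim G\cdot x+\dim\z$. Every sheet is stable under $G\times\K^\times$, and equals $\overline\fJ^{\,\reg}$ for a class $\fJ$ which is maximal in its level set. These facts are proved in \cite[\S3, \S5]{Su25}.

\begin{lemma}\label{L:nilp}
Every non-empty closed $G\times\K^\times$-stable subset of $\g_{(m)}$ contains a nilpotent element.
\end{lemma}
\begin{proof}
Let $x$ be a non-nilpotent element of the subset. By \cite[Lemma 6.4(i)]{Su25}, the nilpotent elements of $\overline{G\cdot\K x}$ form a variety of dimension $\dim G\cdot x$. This is a finite union of orbits, so one of them lies in $\g_{(m)}$.
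\end{proof}

Consequently, the smoothness of a sheet, or of its normalisation, only has to be checked over nilpotent elements. We shall also use the following.

\begin{theorem}[{\cite[Theorem 2.8]{S82}}]\label{T:Spalt}
If $G$ has no simple factor of exceptional type, then each sheet of $\g$ contains exactly one nilpotent orbit.
\end{theorem}

\subsection{Inseparable Morphisms}
Suppose $p=2$. Let $T$ be a smooth irreducible variety, and $L$ a field with $\K(T)^2\subseteq L\subseteq\K(T)$. Assume that the derivations of $\K(T)$ over $L$ form the generic fibre of a rank $r$ subbundle $\cF$ of the tangent bundle. Then $[\K(T):L]=2^r$, the variety $T/\cF$ with structure sheaf $\cO_T\cap L$ is smooth, and the differential of $T\to T/\cF$ has kernel $\cF$ at every point (see \cite{E87}).

\begin{lemma}\label{L:fol}
Let $\pi\colon T\to S$ be a finite bijective morphism, with $T$ smooth and irreducible and $\K(T)^2\subseteq\K(S)$. Suppose $\ker\md\pi$ agrees on a dense open set with a rank $r$ subbundle $\cF$ of the tangent bundle.
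\begin{itemize}
\item[(i)] The normalisation of $S$ is smooth.
\item[(ii)] If $S$ is smooth, then $\dim\ker\md\pi=r$ everywhere.
\item[(iii)] If $\dim\ker\md\pi\leq r$ everywhere and $\cO_T^2\subseteq\cO_S$, then $S$ is smooth.
\end{itemize}
\end{lemma}
\begin{proof}
The normalisation of $S$ is $T/\cF$, which gives (i) and (ii). In (iii), the maximal ideal of each scheme-theoretic fibre has $r$ generators, all of square zero. So every fibre has length at most $2^r=\deg\pi$. Hence $\pi$ is flat, and regularity descends from $T$ to $S$.
\end{proof}

\section{Characteristic Other Than Two}\label{S:odd}

In this section $p\neq2$. We put $\epsilon=1$ if $G$ is symplectic, and $\epsilon=-1$ if $G$ is orthogonal.

\subsection{Partitions}
A partition is a \emph{$1$-partition} if each odd part has even multiplicity, and a \emph{$(-1)$-partition} if each even part has even multiplicity. A $(-1)$-partition $\nu$ satisfies $\ell(\nu)\equiv|\nu|$; all congruences of integers are modulo $2$. The Jordan types of nilpotent elements of $\g$ are the $\epsilon$-partitions.

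Let $\mu$ be a partition, of even size if $\epsilon=1$. There is a largest $\epsilon$-partition $\mu_\epsilon\leq\mu$, the \emph{collapse} of $\mu$ \cite[\S6.3]{CM93}. We compute it by removing columns, in the spirit of \cite{KP82}.

\begin{lemma}\label{L:coll}
Let $c=\ell(\mu)>0$.
\begin{itemize}
\item[(i)] If $\epsilon=1$ or $c\equiv|\mu|$, then $\ell(\mu_\epsilon)=c$ and $\mu_\epsilon=[c]+(\mu-[c])_{-\epsilon}$.
\item[(ii)] If $\epsilon=-1$, $c\not\equiv|\mu|$ and $\mu_c\geq2$, then $\mu_\epsilon=(\mu^\flat)_\epsilon\cup(1)$, where $\mu^\flat$ is $\mu$ with its last part lowered by $1$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the partition of $|\mu|$ into $c$ parts differing by at most $1$ is an $\epsilon$-partition dominated by $\mu$. So $\ell(\mu_\epsilon)=c$. Removing the first column is an order isomorphism from the $\epsilon$-partitions of $|\mu|$ with $c$ parts onto the $(-\epsilon)$-partitions of $|\mu|-c$ with at most $c$ parts. Since $(\mu-[c])_{-\epsilon}\geq\mu_\epsilon-[c]$, the former has at most $c$ parts, and (i) follows.

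In (ii), parity forces $\ell(\mu_\epsilon)>c$, so $(\mu^\flat)_\epsilon\cup(1)\leq\mu_\epsilon\leq\mu^\flat\cup(1)$. By (i), the first $c$ parts of each outer term sum to $|\mu|-1$. The same then holds for $\mu_\epsilon$, and these $c$ parts form an $\epsilon$-partition between $(\mu^\flat)_\epsilon$ and $\mu^\flat$.
\end{proof}

A \emph{type} is a tuple $\tau=(\epsilon;c_1,\dots,c_k;\nu)$, where the $c_j$ are positive integers and $\nu$ is an $\epsilon$-partition. An operator \emph{has type $\tau$} if its Jordan type at $0$ is $\nu$, and its remaining part is semisimple with $2k$ distinct eigenvalues $\pm z_j$, of multiplicities $c_j$. Define
\[
\mu(\tau)=\nu+\sum_j2[c_j],\qquad\lambda(\tau)=\mu(\tau)_\epsilon,\qquad D(\tau)=2\sum_jc_j^2+D_\epsilon(\nu),
\]
where $D_\epsilon(\nu)=\sum_i(\nu_i^*)^2+\epsilon\,\#\{i\mid\nu_i\text{ odd}\}$. An element of $\g$ of type $\tau$ has a stabiliser of dimension $D(\tau)/2$, by \cite[\S3]{J04}.

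Suppose $c=\ell(\mu(\tau))>0$, and let $m$ be the number of $j$ with $c_j=c$. We define a type $\tau'$ with $|\mu(\tau')|<|\mu(\tau)|$, according to three mutually exclusive cases.
\begin{itemize}
\item[(A)] If $\ell(\nu)=c$, replace $\nu$ by $\nu-[c]$, and $\epsilon$ by $-\epsilon$.
\item[(B)] If $\ell(\nu)<c$, and either $\epsilon=1$ or $c\equiv|\nu|$, delete the $m$ entries $c_j$ equal to $c$.
\item[(C)] If $\epsilon=-1$ and $c\not\equiv|\nu|$, so that $\ell(\nu)<c$, delete the same $m$ entries, replace $\nu$ by $\nu+[c-1]$, and replace $\epsilon$ by $1$.
\end{itemize}

\begin{lemma}\label{L:red}
In the cases $\mathrm{(A)}$, $\mathrm{(B)}$ and $\mathrm{(C)}$ respectively, $\lambda(\tau)$ equals
\[
[c]+\lambda(\tau'),\qquad2m[c]+\lambda(\tau'),\qquad\bigl((2m-1)[c]+\lambda(\tau')\bigr)\cup(1).
\]
It has $c$ parts in the first two cases. In the third it has $c+1$ parts, and $\ell(\lambda(\tau'))=c-1$. Moreover, $D_\epsilon(\lambda(\tau))=D(\tau)$ for every type $\tau$.
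\end{lemma}
\begin{proof}
All but the last assertion follow by repeated use of Lemma~\ref{L:coll}; in case (C), note that $\mu(\tau)^\flat=(2m-1)[c]+\mu(\tau')$. If $\ell(\rho)\leq c$, then $D_\epsilon([c]+\rho)=c^2+\epsilon c+D_{-\epsilon}(\rho)$. It follows that passing from $\tau$ to $\tau'$ lowers both $D(\tau)$ and $D_\epsilon(\lambda(\tau))$ by $c^2+\epsilon c$, by $2mc^2$, and by $2mc^2-c(c-1)$ in the three cases. The last assertion follows by induction.
\end{proof}

\begin{lemma}\label{L:type}
For each sheet $S$ there is a type $\tau=(\epsilon;c_1,\dots,c_k;\nu)$ such that a general element of $S$ has type $\tau$. Each nilpotent $e\in S$ has Jordan type $\lambda(\tau)$, and $\dim S=\dim G\cdot e+k$.
\end{lemma}
\begin{proof}
The dense class of $S$ is given by a nilpotent orbit for a Levi subgroup $\prod_{j=1}^k\mathrm{GL}_{c_j}\times G'$, where $G'\neq\SO_2$ is orthogonal or symplectic. Every non-zero nilpotent orbit in $\mathfrak{gl}_c$ is induced from a proper Levi subalgebra. So the maximality of the class and \cite[Lemma 8.2]{Su25} force the components in the $\mathfrak{gl}_{c_j}$ to vanish. This gives $\tau$, and \S\ref{SS:dec} gives $\dim S$.

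Put $\mu=\mu(\tau)$. For $x$ of type $\tau$ and $i\leq\mu_1$, some monic divisor $P$ of degree $i$ of the characteristic polynomial satisfies $\dim\ker P(x)\geq\mu_1^*+\dots+\mu_i^*$. This is a closed condition on $x$, because the variety of pairs $(x,P)$ is finite over $\g$. Thus the Jordan type of $e$ is dominated by $\mu$, and hence by $\lambda(\tau)$. By the Gerstenhaber--Hesselink theorem \cite{H76}, $e$ lies in the closure of an orbit of Jordan type $\lambda(\tau)$. That orbit has the same dimension as $G\cdot e$ by Lemma~\ref{L:red}, so the two coincide.
\end{proof}

\subsection{Hermitian Matrices}
Let $(A,\fm)$ be a reduced complete Noetherian local $\K$-algebra with residue field $\K$. We let $\Omega$ run over algebraic closures of the residue fields at the minimal primes of $A$. An element of $A$ is zero if it is zero in each $\Omega$.

Let $h$ be a square matrix over $A[[t]]$ whose reduction $\bar h$ modulo $\fm$ has non-zero determinant. By Weierstrass preparation, $\operatorname{coker}h$ is finite over $A$. If $z\in\Omega$ is a root of a distinguished polynomial, then Weierstrass division gives a homomorphism $A[[t]]\to\Omega[[t-z]]$. The cokernel of $h$ over $\Omega[[t-z]]$ is the generalised $z$-eigenspace of $t$ on $\Omega\otimes_A\operatorname{coker}h$.

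We say that $h$ \emph{has type $\tau$} if $h(-t)^\top=\epsilon h(t)$, the operator $t$ has type $\tau$ on each $\Omega\otimes_A\operatorname{coker}h$, and $t$ has Jordan type $\lambda(\tau)$ on $\operatorname{coker}\bar h$.

\begin{proposition}\label{P:herm}
Suppose $h$ has type $\tau=(\epsilon;c_1,\dots,c_k;\nu)$. Then there is an ideal $I\subseteq\fm$ with $k$ generators such that, over $(A/I)[[t]]$, row and column operations turn $h$ into a diagonal matrix of powers of $t$.
\end{proposition}
\begin{proof}
We use induction on $|\mu(\tau)|$, the case of an invertible matrix being trivial. A change of basis replaces $h$ by $\sigma(-t)^\top h\sigma(t)$ with $\sigma$ invertible. After splitting off an invertible block in this way, we may assume that $\bar h(0)=0$. Then $h$ has size $\ell(\lambda(\tau))$. In each case we construct a matrix $h'$ of type $\tau'$, and we write $I'$ for the ideal provided by induction.

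In case (A), the size of $h$ is $c=\ell(\nu)$, so $h(0)$ vanishes in each $\Omega$. Thus $h=th'$ with $h'$ of type $\tau'$, and we take $I=I'$.

In the other cases, call the $2m$ eigenvalues $\pm z_j\in\Omega$ with $c_j=c$ the \emph{top points}. We use the following observation.
\begin{itemize}
\item[($\star$)] Suppose that some series vanishes at the top points in each $\Omega$, and has order exactly $2m$ modulo $\fm$. Then its distinguished polynomial $g$ is even, has exactly the top points as roots, and divides every series which vanishes at them.
\end{itemize}
Indeed, $g$ has degree $2m$ and so equals $\prod_{c_j=c}(t^2-z_j^2)$ over each $\Omega$. A remainder of degree less than $2m$ which vanishes at the top points must be zero.

In case (B), $h$ has size $c$, so all its entries vanish at the top points. If $\ell(\lambda(\tau'))<c$, then the smallest part of $\lambda(\tau)$ is $2m$, and ($\star$) applies to some entry of $h$. Otherwise $\tau'$ falls under case (C). Then $\epsilon=-1$, and the smallest part of $\lambda(\tau)$ is $2m+1$. The coefficient of $t^{2m+1}$ in $\bar h$ is a non-zero symmetric matrix, so we may assume that $\bar h_{11}$ has order $2m+1$. The series $h_{11}$ is odd, and ($\star$) applies to $h_{11}/t$. In both situations $h=gh'$, with $h'$ of type $\tau'$. We obtain $I$ by adjoining to $I'$ the $m$ non-leading coefficients of the even polynomial $g$.

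In case (C), $h$ has size $c+1$, and $\lambda(\tau)$ has a part equal to $1$. As above, we may assume that the first diagonal entry is $tu$, with $u$ an even unit. Using this entry to clear the non-constant terms in its row and column, we reach
\[
h=\begin{pmatrix}tu&w^\top\\-w&h_1\end{pmatrix},\qquad w_1,\dots,w_c\in\fm.
\]
Put $\tilde h=th_1+u^{-1}ww^\top$, which is $t$ times the Schur complement of $tu$. Then $\tilde h(-t)^\top=\tilde h(t)$, and $\tilde h$ has the same cokernel as $h$ at each $z\neq0$. It therefore vanishes at the top points. Its reduction $t\bar h_1$ has a cokernel of Jordan type $2m[c]+\lambda(\tau')$, with smallest part $2m$. By ($\star$), we have $\tilde h=gh'$.

The cokernel of $\bar h'$ has Jordan type $\lambda(\tau')$, which has $c-1$ parts. So the symmetric matrix $\bar h'(0)$ has rank one, and after a constant change of the last $c$ basis vectors we may assume that $h'_{11}(0)$ is a unit. Now
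\[
g(0)\,h'(0)=u(0)^{-1}ww^\top.
\]
As $g(0)$ is non-zero in each $\Omega$, so is $w_1$. We deduce that
\begin{equation}\label{E:pf}
g(0)\in Aw_1^2,\qquad w_j=w_1\,h'_{1j}(0)/h'_{11}(0).
\end{equation}
Over $\Omega[[t]]$, both the entry $\tilde h_{11}$ and the leading $2\times2$ block of $h$ are invertible. Their Schur complements, in $\tilde h$ and $h$ respectively, have size $c-1$, and the first is $t$ times the second. Hence the Jordan type of $h'$ at $0$ is $\nu+[c-1]$, and $h'$ has type $\tau'$.

Let $I$ be generated by $I'$, by $w_1$, and by the $m-1$ coefficients of $t^2,t^4,\dots,t^{2m-2}$ in $g$. By \eqref{E:pf}, we have $w=0$ and $g=t^{2m}$ modulo $I$. So $h$ becomes the direct sum of $tu$ and $t^{2m-1}h'$, which completes the induction.
\end{proof}

\subsection{Smoothness}
\begin{proof}[Proof of Theorem~\ref{M:odd}]
Let $e$ be a nilpotent element of a sheet $S$, and let $\tau$ be as in Lemma~\ref{L:type}. The completed local ring $A$ of $S$ at $e$ is reduced, and its minimal primes lie over the generic point of $S$. Let $x\in\g\otimes A$ be the tautological element, and $J$ the Gram matrix of the form defining $G$. Then $h=J(t-x)$ has type $\tau$. Let $I$ be the ideal of Proposition~\ref{P:herm}.

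Suppose $y\in T_eS$ is annihilated by the $k$ generators of $I$. Then $e+\delta y$ is conjugate to $e$ over $\K[\delta]/(\delta^2)$, so $y=[\eta,e]$ for some matrix $\eta$. Since $p\neq2$, we may replace $\eta$ by its skew-adjoint part. Therefore
\[
\dim T_eS\leq\dim[\g,e]+k\leq\dim G\cdot e+k=\dim S.
\]
So $S$ is smooth at $e$, and hence everywhere by Lemma~\ref{L:nilp}.
\end{proof}

\section{Orbits and Sheets in Characteristic Two}\label{S:two}

We assume that $p=2$ until the end of \S\ref{S:symp}. The nilpotent orbits in this case were classified by Hesselink \cite{H79}, and Spaltenstein \cite{S82} studied them, and the sheets, by means of pairs of partitions. The purpose of this section is to put that theory in a form which works in families.

\subsection{Alternating Operators}
Let $(V,\omega)$ be a symplectic space of dimension $2n$. Let $H=\Sp(V)$, whose Lie algebra $\h$ consists of the self-adjoint operators, and put
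\[
\fa=\{y\in\operatorname{End}V\mid\omega(yv,v)=0\text{ for all }v\in V\}\subseteq\h.
\]
For $y\in\fa$, every cyclic subspace $\K[y]v$ is isotropic. We write $v\otimes w$ for the operator $\omega(w,-)v$, and $v\wedge w=v\otimes w+w\otimes v$. This identifies $\fa$ with $\bigwedge^2V$. The space $\h$ is spanned by the operators $w\otimes w$, and $[w\otimes w,y]=w\wedge yw$.

A \emph{chain} of degree $\lambda$ is a sequence $f=(f_1,f_2,\dots)$ of monic polynomials with $\deg f_i=\lambda_i$ and $f_{i+1}\mid f_i$. These chains form an affine space $\A_\lambda$ of dimension $\lambda_1$, whose coordinates are the coefficients of the $f_i/f_{i+1}$. For $|\lambda|=n$ and $f\in\A_\lambda$, let $M_i$ be the free $\K[t]/(f_i)$-module on two \emph{generators} $u_i,u_i'$, said to have \emph{index} $i$. We make both cyclic summands isotropic, and set
\[
\omega(Pu_i,P'u_i')=\Res(PP'/f_i),
\]
where $\Res$ is the coefficient of $t^{-1}$ in the expansion at infinity. The vectors $t^ju_i$ with $j<\lambda_i$, and the dual bases of the spaces $\K[t]u_i'$, form a symplectic basis of the orthogonal sum $\bigoplus M_i$. We use it to identify this sum with $V$. Then the subspaces $M_i$ do not depend on $f$, and $t$ acts as an element $y_f\in\fa$ depending polynomially on $f$.

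Put $Y_\lambda=\bigcup_{f\in\A_\lambda}H\cdot y_f$. The next lemma is the analogue of a familiar fact for $\mathfrak{gl}_n$; compare \cite{Bo89,Bu11}.

\begin{lemma}\label{L:alt}
Each $y\in\fa$ is $H$-conjugate to $y_f$ for a unique chain $f$. The set $Y_\lambda$ is smooth and locally closed, and its orbits all have the same dimension. The maps $H\times\A_\lambda\to Y_\lambda$ and $Y_\lambda\to\A_\lambda$ are smooth morphisms. At $y=y_f$ we have
\begin{equation}\label{E:tan}
T_yY_\lambda\subseteq[\h,y]+\textstyle\bigoplus_i\bigwedge^2M_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $f_1$ be the minimal polynomial of $y$, and choose $u_1$ with annihilator $(f_1)$. Choose $u_1'$ with $\omega(y^ju_1,u_1')=\Res(t^j/f_1)$ for $j<\deg f_1$. These two vectors generate a copy of $M_1$, and we continue in its orthogonal complement. The chain is unique because $y_f$ has invariant factors $f_1,f_1,f_2,f_2,\dots$. The number $2(\lambda_1+\dots+\lambda_i)$ is the largest dimension of a submodule with $2i$ generators, which is lower semi-continuous in $y$. Hence $Y_\lambda$ is locally closed.

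The same construction can be carried out on a neighbourhood of $y_f$ in $Y_\lambda$. Keep $u_1$ fixed. The vectors $y^ju_1$ with $j<\lambda_1$ remain independent, and $y^{\lambda_1}u_1$ lies in their span, so $f_1$ is a regular function of $y$. The equations for the second generator have a unique solution in the fixed subspace $\K[y_f]u_1'$, and this is also regular. The orthogonal complement is a subbundle, in which we repeat the process.

Thus $Y_\lambda\to\A_\lambda$ is a morphism, and $H\times\A_\lambda\to Y_\lambda$ has a local section through every point. The differential of the latter map is therefore surjective. This gives \eqref{E:tan}, and also $\dim T_yY_\lambda\leq\dim H\cdot y+\lambda_1$. The right-hand side is at most $\dim Y_\lambda$, since $Y_\lambda$ is irreducible and the fibres of $Y_\lambda\to\A_\lambda$ are its orbits. The remaining assertions follow.
\end{proof}

\subsection{Orbits}
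Let $\phi$ be the polynomial $1$, $t$ or $0$, according as $G$ is $\SO_{2n}$, $\SO_{2n+1}$ or $\Sp_{2n}$. For $y\in\fa$, let $\cQ_y$ be the affine space of quadratic forms on $V$ with polar form $\omega(\phi(y)-,\phi(y)-)$. Let $\mathcal P$ be the variety of pairs $(y,q)$ with $q\in\cQ_y$. Fix a quadratic form $Q_0$ with polar form $\omega$. We attach a point of $\mathcal P$ to each $x\in\g$.
\begin{itemize}
\item If $G=\SO(V,Q_0)$, then $\g=\fa$, and we take $(y,q)=(x,Q_0)$.
\item If $G=\SO(V\oplus\K)$, for the form $(v,s)\mapsto Q_0(v)+s^2$, then $\g=\fa\oplus V^*$. Here $x=(y,\xi)$ acts by $(v,s)\mapsto(yv,\xi(v))$. We take $q=Q_0\circ y+\xi^2$.
\item If $G=H$, then $x=y+v\otimes v$ for unique $y\in\fa$ and $v\in V$. We take $q(w)=\omega(xw,w)=\omega(v,w)^2$.
\end{itemize}
The last decomposition is the one used by Kato \cite{Ka11}; see also \cite{AHS11}.

Put $\widehat G=\mathrm O_{2n}$ in the first case, and $\widehat G=G$ otherwise. In the first case $\mathcal P=H\times^{\widehat G}\g$. In the other two, $\g\to\mathcal P$ is a homeomorphism, equivariant for the bijective homomorphism $G\to H$. So the $\widehat G$-orbits in $\g$ correspond to the $H$-orbits in $\mathcal P$, with stabilisers of equal dimension.

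A \emph{splitting} of $f$ is a pair of chains $(a,b)$ with $f_i=a_ib_i$ and $b_i\mid\phi^2a_i$ for all $i$. We denote its degrees by $(\alpha,\beta)$. For $y=y_f$, the divisibility relations in the two chains give
\[
K:=\bigoplus_ia_i(y)M_i=\sum_ia_i(y)\ker f_i(y).
\]
This subspace is $\C_Hy$-stable, has dimension $2|\beta|$, and is isotropic for the polar form. Hence
\[
\cQ(a,b)=\{q\in\cQ_y\mid q|_K=0\}
\]
is a $\C_Hy$-stable affine space of dimension $2|\alpha|$.

For a polynomial $P$, let $P^{(2)}$ be obtained by squaring its coefficients. For $q\in\cQ_y$ and $u\in V$, define a linear form $q_u$ on $\K[t]$ by $q_u(t^j)=q(y^ju)$. Then $q(P(y)u)=q_u(P^{(2)})$. To give $q$ is to give the forms $q_u$ for all generators $u$, and these are arbitrary linear forms on the respective spaces $\K[t]/(f_i^{(2)})$. We have $q\in\cQ(a,b)$ if and only if
\begin{equation}\label{E:W}
q_u\bigl(t^ja_i^{(2)}\bigr)=0\quad\text{for all $j\geq0$, all $i$, and both generators $u$ of index $i$.}
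\end{equation}
Call such a form \emph{non-special} if, for each generator $u$ of each index $i$, no ideal larger than $(a_i^{(2)})$ is killed by $q_u$. This is a non-empty open condition.

\begin{proposition}\label{P:orb}
The non-special forms in $\cQ(a,b)$ lie in a single $\C_Hy$-orbit. Every $q\in\cQ_y$ lies in this orbit for exactly one splitting $(a,b)$. Namely, $a_i$ generates the ideal
\begin{equation}\label{E:rec}
\{P\in\K[t]\mid q\text{ vanishes on }P(y)\ker f_i(y)\}.
\end{equation}
The dimension of the stabiliser of $(y,q)$ depends only on $(\alpha,\beta)$.
\end{proposition}
\begin{proof}
Let $q$ be non-special, and let $\deg P<\alpha_i$. Consider the element of $\C_Hy$ which sends $u_i'$ to $u_i'+P(y)u_i$ and fixes the other generators. It changes only $q_{u_i'}$, and it adds to $q_{u_i'}(t^j)$ the quantity
\[
q_{u_i}\bigl(t^jP^{(2)}\bigr)+\Res(\phi^2t^{2j}P/f_i).
\]
Taking $j<\alpha_i$ gives a map $\K^{\alpha_i}\to\K^{\alpha_i}$. Its first term is Frobenius followed by an invertible linear map, and its second term is linear. So the map is finite, and hence surjective. We can therefore replace $q_{u_i'}$ by any form killing $(a_i^{(2)})$. The same holds with $u_i$ and $u_i'$ exchanged, which proves the first assertion.

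For a non-special form in $\cQ(a,b)$, the ideal \eqref{E:rec} is $(a_i)$. This proves uniqueness. Now let $q$ be arbitrary, and define $a_i$ by \eqref{E:rec}. Then $a_i\mid f_i$, and we put $b_i=f_i/a_i$. The inclusions
\[
(f_i/f_{i+1})(y)\ker f_i(y)\subseteq\ker f_{i+1}(y)\subseteq\ker f_i(y)
\]
show that $a$ and $b$ are chains. Since $q$ vanishes on $a_i(y)M_i$, so does its polar form, whence $b_i\mid\phi^2a_i$. Thus $(a,b)$ is a splitting, and $q\in\cQ(a,b)$.

As $a_i$ has finitely many monic divisors, $(a_i^{(2)})$ is the largest ideal killed by $q_u$ for general $u\in\ker f_i(y)$. For general $u$, the space $\K[y]u$ also pairs perfectly with $\K[y]u_i'$. Their sum is then a copy of $M_i$ with first generator $u$, and its orthogonal complement is isomorphic to $M_i^\perp$ by Lemma~\ref{L:alt}. Hence the orbit of $u_i$ under $\C_Hy$, and so under $\C_H^\circ y$, is dense in $\ker f_i(y)$. The same is true of $u_i'$. A general $\C_H^\circ y$-conjugate of $q$ is therefore non-special.

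Finally, the stabiliser has dimension $\dim\C_Hy-2|\alpha|$, and $\dim\C_Hy$ depends only on $\lambda=\alpha+\beta$.
\end{proof}

We may thus speak of the splitting of an element of $\g$. It determines the $\widehat G$-orbit. For nilpotent elements of $\mathfrak{so}_{2n}$, the ideals \eqref{E:rec} encode Hesselink's index function.

\subsection{Sheets}
To each sheet datum $\Gamma$ we attach a family of splittings, parametrised by an affine space $\A_\Gamma$. In the symplectic case, $\A_\Gamma=\A_\alpha\times\A_\beta$. In the orthogonal cases, $\A_\Gamma$ is the space of tuples of monic polynomials $g_{kl}$ of degrees $m_{kl}$, and
\begin{equation}\label{E:ab}
a_i=\prod_{k\geq i}g_{kl},\qquad b_i=t^{\kappa_i}\prod_{l\geq i}g_{kl}.
\end{equation}
The products run over pairs $k\geq l$, and $\kappa_i=\#\{j\mid c_j\geq i\}$, with $c_1=c_2=0$ for $\SO_{2n}$. In all cases the degrees $(\alpha,\beta)$ depend only on $\Gamma$, and the map $\A_\Gamma\to\A_\lambda$ is finite. Let $X_\Gamma\subseteq\g$ be the set of elements whose splitting belongs to this family.

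\begin{proposition}\label{P:sheets}
The sheets of $\g$ are the irreducible components of the sets $X_\Gamma$. This gives a bijection between sheet data and $\widehat G$-conjugacy classes of sheets.
\end{proposition}
\begin{proof}
We first show that the $X_\Gamma$ cover $\g$, which is clear in the symplectic case. Given an orthogonal splitting and $z\in\K$, the multiplicities of $z$ as a root of the $a_i$ and of the $b_i$ form partitions $\alpha^z$ and $\beta^z$. If $\phi(z)\neq0$, then $\beta^z_i\leq\alpha^z_i$ for all $i$. For each column of $\alpha^z$, of length $k$, let $l$ be the length of the corresponding column of $\beta^z$. We draw an edge from $k$ to $l$, and give $g_{kl}$ a factor $t-z$. If $\phi=t$ and $z=0$, then $\beta^z_i\leq\alpha^z_i+2$. We remove the first two columns of $\beta^z$, call their lengths $c_1$ and $c_2$, and continue as before.

The spaces $\cQ(a,b)$ form an affine bundle over $\A_\Gamma$. Its image in $\{(f,q)\mid q\in\cQ_{y_f}\}$ is closed and irreducible. By Lemma~\ref{L:alt}, the $H$-saturation of this image is closed and irreducible in the part of $\mathcal P$ over $Y_\lambda$. The set $X_\Gamma$ corresponds to the open subset on which the stabiliser dimension takes its least value, say $m$. So $X_\Gamma$ is closed in $\{x\in\g_{(m)}\mid y\in Y_\lambda\}$, and $\widehat G$ permutes its components transitively. Each component contains a nilpotent element with degrees $(\alpha,\beta)$.

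Any sheet $S$ is now the closure in $\g_{(m)}$ of a component of some $X_\Gamma$. Let $x\in S$ have degrees $(\alpha',\beta')$. Scaling $x$ scales the roots of its splitting. The affine bundle over the resulting line of splittings shows that $\overline{\widehat G\cdot\K^\times x}$ contains the nilpotent $\widehat G$-orbit with degrees $(\alpha',\beta')$. This orbit lies in $\g_{(m)}$, so it meets $S$. Theorem~\ref{T:Spalt} gives $(\alpha',\beta')=(\alpha,\beta)$. Hence $x$ lies over $Y_\lambda$, and so $x\in X_\Gamma$. Thus $S$ is a component of $X_\Gamma$.

It remains to see that $X_\Gamma\subseteq X_{\Gamma'}$ implies $\Gamma=\Gamma'$. The two data have the same degrees, which settles the symplectic case. In the orthogonal cases, choose a point of $\A_\Gamma$ at which $a_1=\prod g_{kl}$ has distinct non-zero roots. Then the $\kappa_i$ and all the $g_{kl}$ can be read off from the splitting \eqref{E:ab}.
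\end{proof}

\section{Orthogonal Sheets in Characteristic Two}\label{S:orth}

Fix a sheet datum $\Gamma$ for $\SO_{2n}$ (the even case) or $\SO_{2n+1}$ (the odd case).

\subsection{A Local Model}
Let $\cQ$ be the space of quadratic forms with polar form $\omega$. In the even case, put $E=\cQ$, and attach $q=Q$ to $(y,Q)\in\fa\times E$. In the odd case, put $E=\cQ\times V^*$, and attach $q=Q\circ y+\xi^2$ to $(y,Q,\xi)$. Let $Z'\subseteq Y_\lambda\times E$ be the locally closed set where the splitting of $(y,q)$ comes from $\A_\Gamma$. Let $Z\subseteq\A_\lambda\times E$ be its preimage under $f\mapsto y_f$.

The orbit map $H\to\cQ$ through $Q_0$ is surjective, and so is its differential $\eta\mapsto(w\mapsto\omega(\eta w,w))$. Together with Lemma~\ref{L:alt}, this gives smooth surjections
\[
H\times X_\Gamma\longrightarrow Z'\longleftarrow H\times Z.
\]
We may therefore study $Z$ in place of $X_\Gamma$.

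Let $\B$ be the affine space obtained from $\A_\Gamma$ by keeping the $g_{kl}$ with $k>l$, and replacing each $g_{kk}$ by $\gamma_k=g_{kk}^{(2)}$. The coefficients of $a_i^{(2)}$ and $b_i^{(2)}$ are regular on $\B$. So are those of $f$, because
\begin{equation}\label{E:F}
f_c/f_{c+1}=t^{\kappa_c-\kappa_{c+1}}\,\gamma_c(t^2)\prod_{l<c}g_{cl}\prod_{k>c}g_{kc}\qquad(c\geq1).
\end{equation}
Let $W\subseteq\B\times E$ be the reduced subvariety defined by \eqref{E:W}. It is homeomorphic to an affine bundle over $\B$, so it is irreducible. The map $\pi\colon W\to\A_\lambda\times E$ is finite, and $Z$ is open in its image.

Moreover, $\pi$ is birational onto its image. Indeed, consider a point over $Z$ at which $a_1$ has distinct non-zero roots. Its image determines the splitting, and hence the point itself. The factors on the right of \eqref{E:F} are pairwise coprime there, so $\md\pi$ is injective.

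Let $W_0\subseteq W$ be the reduced fibre over the point of $\B$ at which all the polynomials are powers of $t$. We fix a general point $w\in W_0$. Then $\pi^{-1}(\pi(w))=\{w\}$, and $\pi(w)$ corresponds to the nilpotent $\widehat G$-orbit in $X_\Gamma$. By Lemma~\ref{L:nilp}, it is enough to examine $Z$ at $\pi(w)$.

\subsection{The Normalisation}

\begin{proposition}\label{P:W}
The variety $W$ is an affine space in the even case, and also in the odd case when $m_{kl}=0$ for all $k\geq l>c_1$. In the remaining cases $W$ is not normal at $w$, but its normalisation is smooth over $w$.
\end{proposition}
\begin{proof}
The vectors $y^ju$, where $u$ is a generator of index $i$ and $j<\lambda_i$, form a basis of $V$ which depends polynomially on $f$. In the even case, the values $q_u(t^j)$ are therefore coordinates on $\B\times E$ over $\B$. The equations \eqref{E:W} express those with $j\geq\alpha_i$ in terms of the others.

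In the odd case, write $\widehat P=(P-P(0))/t$. For each generator $u$ of index $i$, we replace the coordinates $Q(y^ju)$ and $\xi(y^ju)$, where $j<\lambda_i$, by
\[
Q(u),\qquad q_u(t^j)\text{ and }\xi(y^ju)\quad(j\leq\lambda_i-2),\qquad\zeta_u=\xi\bigl(\widehat f_i(y)u\bigr).
\]
This is a triangular substitution, since $q_u(t^j)=Q(y^{j+1}u)+\xi(y^ju)^2$. We also have
\[
q_u\bigl(\widehat f_i^{\,(2)}\bigr)=f_i(0)^2Q(u)+\zeta_u^2.
\]
If $\beta_i=0$, then \eqref{E:W} is no condition. Otherwise, the quotient $(a_i^{(2)})/(f_i^{(2)})$ has a basis consisting of $(\widehat b_ia_i)^{(2)}$ and the $t^ja_i^{(2)}$ with $j\leq\beta_i-2$. The latter elements give equations which eliminate the coordinates $q_u(t^j)$ with $\alpha_i\leq j\leq\lambda_i-2$. Since $\widehat f_i=\widehat b_ia_i+b_i(0)\widehat a_i$, the one remaining equation is
\begin{equation}\label{E:umb}
\zeta_u^2=b_i(0)^2\,\theta_u,\qquad\text{where }\theta_u=q_u\bigl(\widehat a_i^{\,(2)}\bigr)+a_i(0)^2Q(u).
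\end{equation}
For $i\leq c_1$ we have $b_i(0)=0$, and the reduced equation is $\zeta_u=0$. Let $U$ be the set of generators whose index satisfies $i>c_1$ and $\beta_i>0$. It is empty precisely when $m_{kl}=0$ for all $k\geq l>c_1$, and then $W$ is an affine space.

Suppose $U\neq\emptyset$. For $u\in U$ of index $i$ we have $\alpha_i>0$, so $\theta_u$ can replace the coordinate $q_u(t^{\alpha_i-1})$. Put $\Lambda=\{k>c_1\mid m_{kk}>0\}$. Then
\[
b_i(0)^2=\rho_i^2\prod_{k\in\Lambda,\,k\geq i}\gamma_k(0),\qquad\text{where }\rho_i=\prod_{k>l\geq i}g_{kl}(0).
\]
Let $W^\circ\subseteq W$ be the neighbourhood of $w$ on which $\theta_u\neq0$ for all $u\in U$. We parametrise it by
\[
\gamma_k(0)=s_k^2\quad(k\in\Lambda),\qquad\theta_u=r_u^2,\qquad\zeta_u=\rho_i\,r_u\prod_{k\in\Lambda,\,k\geq i}s_k\quad(u\in U),
\]
leaving the other free coordinates unchanged. This defines a finite bijective morphism $\widetilde W\to W^\circ$, where $\widetilde W$ is the product of an affine space and the torus with coordinates $r_u$.

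Let the group scheme $\boldsymbol\mu_2^\Lambda$ act on $\widetilde W$, with its $k$th factor scaling $s_k$ and every $r_u$ of index at most $k$. Each $k\in\Lambda$ is the index of an element of $U$. So the weights of the invertible coordinates $r_u$ generate the character group, and the action is free. The quotient is therefore smooth, and it is finite over $W^\circ$. Its function field is generated by the $s_k^2$, the monomials $\zeta_u/\rho_i$, and the unchanged coordinates, so it equals $\K(W)$. Hence the quotient is the normalisation of $W^\circ$.

If $u_i,u_i'\in U$, then $r_{u_i}/r_{u_i'}$ is invariant, and its square is $\theta_{u_i}/\theta_{u_i'}$. If $W$ were normal at $w$, then $\theta_{u_i}/\theta_{u_i'}$ would be a square in $\K(W_0)$. This is impossible, since $W_0$ is an affine space with the $\theta_u$ among its coordinates.
\end{proof}

In the even case, it follows that $X_\Gamma$ is unibranch at its nilpotent elements. Its components are thus disjoint, by Lemma~\ref{L:nilp}. In the odd case $X_\Gamma$ is irreducible. We have now proved Theorem~\ref{M:norm} for orthogonal groups.

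\subsection{The Smooth Sheets}

\begin{proof}[Proof of Theorem~\ref{M:class}$\mathrm{(i)}$ and $\mathrm{(ii)}$]
If $Z$ is smooth, then the finite birational map $\pi$ is an isomorphism over $Z$. By Proposition~\ref{P:W}, we may therefore assume that $W$ is an affine space. Then $Z$ is smooth at $\pi(w)$ if and only if $\md_w\pi$ is injective.

A vector in $\ker\md_w\pi$ is a variation $(\dot g_{kl},\dot\gamma_k)$ which fixes $f$ and the point of $E$, and hence fixes all the $q_u(t^j)$. The coefficients of $g_{kl}$, for $k>l$, enter $a_i^{(2)}$ only through their squares. So the variation of $a_i^{(2)}$ is
\[
R_i=\sum_{k\geq i}t^{\alpha_i-m_{kk}}\dot\gamma_k,\qquad\deg R_i<\alpha_i.
\]
Differentiating \eqref{E:W} shows that $q_{u_i}$ kills the ideal $(R_i)$. Since $q$ is non-special, $R_i=0$ for all $i$. Hence all the $\dot\gamma_k$ vanish. Conversely, a variation of the $g_{kl}$ which fixes $f$, the $\gamma_k$ and the point of $E$ is tangent to $W$, since it preserves the equations found in Proposition~\ref{P:W}.

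Let $e$ run over the edges of the underlying graph. By \eqref{E:F}, the kernel of $\md_w\pi$ is the space of solutions of
\[
\sum_{e\ni c}t^{-m_e}\dot g_e=0\quad\text{for all }c\geq1,\qquad\deg\dot g_e<m_e.
\]
If the graph has a cycle, we obtain a non-zero solution by taking $\dot g_e=t^{m_e-1}$ along the cycle and $\dot g_e=0$ elsewhere. If it is a forest, then the support of a non-zero solution would have a leaf $c\neq0$, and the equation at $c$ would fail.
\end{proof}

The smallest possible cycle is the triangle on $\{0,1,2\}$, which gives a singular sheet of $\mathfrak{so}_{12}$. A single loop at $1$ gives a singular sheet of $\mathfrak{so}_5$. Adding edges from $1$ to $0$ gives singular sheets in all larger ranks.

\begin{corollary}\label{C:branch}
If $p=2$, then $\mathfrak{so}_{16}$ has a sheet which is not unibranch.
\end{corollary}
\begin{proof}
Take $m_{10}=m_{21}=m_{11}=m_{20}=1$. For $z\neq z'$, put $g_{10}=g_{21}=t-z$ and $g_{11}=g_{20}=t-z'$. The resulting splitting has $a_2=b_1=(t-z)(t-z')$ and $a_1=a_2^2$, so it is unchanged when $z$ and $z'$ are exchanged. Hence two points of the smooth variety $W$ have the same image in $Z$.
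\end{proof}

In characteristic $0$, the orbits in a sheet are parametrised by the quotient of the space $\z$ of its dense class by a finite group \cite[\S5]{B81}. In this example $\z=\A_\Gamma=\K^4$ is the space of eigenvalues. Its map to the set of orbits is injective on a dense open subset, but not everywhere. So it is not the quotient by any finite linear group.

\section{Symplectic Sheets in Characteristic Two}\label{S:symp}

Let $G=H$, and let $S=X_\Gamma$ be the sheet with datum $\Gamma=(\alpha,\beta)$.

\subsection{The Normalisation}
By Lemma~\ref{L:alt}, the variety $Y_\lambda\times_{\A_\lambda}\A_\Gamma$ is smooth and irreducible, and the spaces $K^\perp=\bigoplus b_i(y)M_i$ form a vector bundle over it. The form $\omega(v,-)^2$ vanishes on $K$ exactly when $v\in K^\perp$. Let $T$ be the open subset of this bundle on which the stabiliser of $(y,v)$ has the least dimension. By Proposition~\ref{P:orb}, the map
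\[
\pi\colon T\to S,\qquad(y,a,b,v)\mapsto y+v\otimes v
\]
is finite and bijective. A tangent vector lies in $\ker\md\pi$ if and only if $\dot y=v\wedge\dot v$.

The projection $T\to\fa\times V$ is injective, and it is immersive where $f_1$ has distinct roots. The squares of the coordinates of $y$ and $v$ are polynomial functions of $y+v\otimes v$. Hence $\K(T)^2\subseteq\K(S)$.

\begin{proposition}\label{P:fol}
The kernel of $\md\pi$ agrees on a dense open set with a subbundle of the tangent bundle of $T$, of rank $r=2\alpha_1-\alpha_2$.
\end{proposition}
\begin{proof}
Put $g=a_1/a_2$ and $R=f_1/g=a_2b_1$, and consider the subspace
\[
\mathcal D=\K[y]v+R(y)V\subseteq V.
\]
First suppose that $f_1$ has distinct roots. Then $V=\bigoplus V_z$ is the sum of the eigenspaces of $y$, and $v_z\neq0$ precisely when $a_1(z)=0$. The tangent vectors to $T$ are given by
\[
\dot y=[\eta,y]+\sum_z\dot z\,1_{V_z},\qquad\dot v\in\eta v+\bigoplus_{v_z\neq0}V_z,
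\]
where $\eta\in\h$ has zero diagonal blocks. The off-diagonal part of the equation $\dot y=v\wedge\dot v$ says that
\[
\eta_{zz'}=(v_z\otimes\dot v_{z'}+\dot v_z\otimes v_{z'})/(z-z').
\]
For this $\eta$ we have $(\eta v)_z\in\K v_z$. So the condition on $\dot v$ is that $\dot v_z=0$ whenever $v_z=0$. The diagonal part says that $v_z\wedge\dot v_z=\dot z\,1_{V_z}$. If $\dim V_z=2$, this just determines $\dot z$. If $\dim V_z>2$, it says that $\dot z=0$ and $v_z\wedge\dot v_z=0$. The roots of $g$ are the $z$ with $v_z\neq0$ and $\dim V_z=2$. Therefore $\dot v$ identifies $\ker\md\pi$ with $\mathcal D$, which has dimension $\alpha_1+\deg g=r$. Along these vectors, only the roots of $g$ move.

Now take any point of $T$. We have $\dim\K[y]v=\alpha_1$ by \eqref{E:rec}. As $f_2\mid R$, we have $R(y)V\cong(\K[t]/(g))^2$. The intersection of these two modules is cyclic and killed by $g$, so $\dim\mathcal D\geq r$. Since $\dim\mathcal D$ is lower semi-continuous, $\mathcal D$ is a subbundle of $T\times V$ of rank $r$.

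A local section $\dot v$ of $\mathcal D$ gives a rational vector field in $\ker\md\pi$. Its component $\dot y=v\wedge\dot v$ is regular, and it is everywhere tangent to the smooth variety $Y_\lambda$. So $\dot f_1$ is regular. As $R$ is monic, $\dot g=\dot f_1/R$ is regular too. The other coordinates of $\A_\Gamma$ do not move, so the vector field is regular. This embeds $\mathcal D$ as a subbundle of the tangent bundle.
\end{proof}

By Lemma~\ref{L:fol}(i), this completes the proof of Theorem~\ref{M:norm}.

\subsection{The Smooth Sheets}

\begin{proposition}\label{P:spsm}
If $\alpha=\emptyset$, or $\beta=\emptyset$, or both $\alpha_2=0$ and $\beta_1=\beta_2$, then $S$ is smooth.
\end{proposition}
\begin{proof}
If $\alpha=\emptyset$, then $S=Y_\lambda$. In the other two cases $\alpha$ and $\beta$ have no column length in common, so $\A_\Gamma=\A_\lambda$. Thus $T$ is a subvariety of $\fa\times V$, and $\cO_T^2\subseteq\cO_S$. By Lemma~\ref{L:fol}(iii), it suffices to show that $\dim\ker\md\pi\leq r$ at each point. By \eqref{E:rec}, we may assume that $y=y_f$ and $v=b_1(y)u_1$.

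Let $(\dot y,\dot v)\in\ker\md\pi$. If $\dot v\in M_1$, then $\dot y$ preserves $M_1$ and kills $M_1^\perp$. The construction in Lemma~\ref{L:alt} then shows that $\dot f_2=0$. We use this in both cases.

Suppose $\beta=\emptyset$, so that $v=u_1$. For $j\geq2$, consider the linear map
\[
\textstyle\bigwedge^2V\to M_1\otimes_{\K[t]}M_j,\qquad w\wedge w'\mapsto w_1\otimes w_j'+w_1'\otimes w_j,
\]
where the subscripts denote components in $\bigoplus M_i$. It kills each $w\wedge yw$ and each $\bigwedge^2M_i$, so it kills $\dot y$ by \eqref{E:tan}. Hence $u_1\otimes\dot v_j=0$, which gives $\dot v_j=0$. Thus $\dot v\in M_1$, and $\dot f_2=0$. Now $\dot y$ acts on $\K[y]u_1$ as $\omega(\dot v,-)u_1$. Differentiating the characteristic polynomial on this subspace gives
\[
\dot f_1/f_1=\sum_{j\geq0}\omega(\dot v,y^ju_1)\,t^{-j-1}.
\]
So $\dot f_1$ determines $\dot v$ modulo $\K[y]u_1$. As $\dot f_2=0$, the polynomial $\dot f_1$ is a multiple of $f_2$ of degree less than $\lambda_1$. Therefore $\dim\ker\md\pi\leq\lambda_1+(\lambda_1-\lambda_2)=r$.

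Suppose instead that $\alpha_2=0$ and $\beta_1=\beta_2$. Then $b_1=f_2$, and the bundle $K^\perp$ is the image of $f_2(y)$, of rank $2\alpha_1=r$. So we may write $v=f_2(y)u$ locally on $T$, with $u=u_1$ at our point. Since $\dot y\,\K[y]u_1\subseteq\K v$, differentiating gives
\[
\dot v\in f_2(y)V+\dot f_2(y)u_1\subseteq M_1.
\]
Hence $\dot f_2=0$, and $\dot v$ lies in the $r$-dimensional space $f_2(y)V$.
\end{proof}

\begin{proposition}\label{P:spsing}
In all other cases, $S$ is singular.
\end{proposition}
\begin{proof}
We can choose a column $[k]$ of $\alpha$ and a column $[l]$ of $\beta$ such that $k\geq2$ or $k=l=1$. By Lemma~\ref{L:fol}(ii), it is enough to find a point at which the components $\dot v$ of the vectors in $\ker\md\pi$ span a space of dimension greater than $r$.

Assume first that $(\alpha,\beta)=([k],[l])$. Let $U\subseteq V$ be isotropic of dimension $\min(2k,2l+1)$, and let $(y,v)\in\bigwedge^2U\times U$ be general. Then $y^2=0$, and $y$ has rank $2\min(k,l)$. We have $0\neq v\in\operatorname{im}y$ if $k\leq l$, and $v\in\ker y\setminus\operatorname{im}y$ if $k>l$. In both situations \eqref{E:rec} gives the degrees $([k],[l])$. So an open subset of $\bigwedge^2U\times U$ lies in $T$, and $(v\wedge\dot v,\dot v)\in\ker\md\pi$ for all $\dot v\in U$. If $k\geq2$, then $\dim U\geq3$ and $r=1$, as required.

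If $k=l=1$, then $\dim U=r=2$, and we need one more vector. Writing $a_1=t-z$ identifies $T$ with an open subset of $\{(y,v,z)\mid v\neq0,\ yv=zv\}$. This is the kernel of a map of vector bundles over $V\setminus\{0\}$ of constant rank, so its tangent spaces are given by the linearised equations. At the point above, write $v=yu$, so that $u\notin U$. Since $(v\wedge u)v=0$, the vector $(\dot y,\dot v,\dot z)=(v\wedge u,u,1)$ is tangent to $T$, and it lies in $\ker\md\pi$.

In general, write $V$ as an orthogonal sum $V'\oplus V''$. Let $T'$ be the variety attached to $([k],[l])$, and $T''$ the one attached to the remaining columns. Where the two operators have no common eigenvalue, direct sum defines a morphism from $T'\times T''$ to $T$, compatible with $\pi$. The integer $r$ is additive. So the sum of the point just found and a general point of $T''$ has the required property.
\end{proof}

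Propositions~\ref{P:spsm} and~\ref{P:spsing} complete the proof of Theorem~\ref{M:class}.

\section{Rational Smoothness for Reductive Groups}\label{S:rat}

We now let $G$ be any connected reductive group, in any characteristic. Fix a prime $\ell\neq p$. For an irreducible variety $X$, let $\IC(X)$ be the intersection complex with constant coefficients $\Ql$. We call $X$ \emph{rationally smooth} if $\IC(X)=\Ql[\dim X]$.

We use two known results. The first is the decomposition theorem for semismall maps \cite{BBD82,BM83}: if $Y$ is smooth and irreducible, and $\pi\colon Y\to X$ is proper with $\dim Y\times_XY\leq\dim Y$, then $R\pi_*\Ql[\dim Y]$ is a semisimple perverse sheaf. The second is the dimension formula for Springer fibres, which holds in every characteristic (see \cite{HS85}, where the last cases were settled). It states that if $e$ is a nilpotent element of the Lie algebra of a connected reductive group $M$, then the Borel subgroups of $M$ whose Lie algebras contain $e$ form a variety of dimension $\frac12(\dim\C_Me-\operatorname{rank}M)$. Our argument adapts the method of Borho and MacPherson \cite{BM83}.

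\begin{proof}[Proof of Theorem~\ref{M:rat}]
Write $\fJ=G\cdot(\z^\reg+e)$ as in \S\ref{SS:dec}, with $\z\subseteq\mathfrak t$. Let $M$ be the connected stabiliser of the elements of $\z^\reg$. Let $B$ be a Borel subgroup containing the chosen maximal torus, with Lie algebra $\mathfrak t\oplus\fu$. Put $N=\dim\fu$ and $k=\dim\z$, and let $d$ be the dimension of the orbits in $\fJ$. Consider the proper map
\[
\pi\colon Y=G\times^B(\z+\fu)\to\g\times\z,\qquad[g,z+u]\mapsto\bigl(g\cdot(z+u),z\bigr).
\]
The variety $Y$ is smooth, of dimension $2N+k$.

Let $Y_z$ be the fibre of $Y$ over $z\in\z$. Over the $G$-orbit in $G/B\times G/B$ indexed by a Weyl group element of length $j$, the non-empty fibres of $Y_z\times_\g Y_z$ are affine spaces of dimension $N-j$. That orbit has dimension $N+j$, so $\dim Y_z\times_\g Y_z\leq2N$. Hence $\mathcal K=R\pi_*\Ql[2N+k]$ is a semisimple perverse sheaf, and
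\begin{equation}\label{E:ss}
2\dim\pi^{-1}(x,z)\leq2N-\dim G\cdot x\qquad\text{for all }(x,z)\in\pi(Y).
\end{equation}
For $z\in\z^\reg$, the fibre over $(z+e,z)$ contains the Springer fibre of $e$ for $M$. This has dimension $N-d/2$, so equality holds in \eqref{E:ss} at such points.

Let $C\subseteq\pi(Y)$ be the closure of the set of points $(g\cdot(z+e),z)$ with $z\in\z^\reg$. The projection $\pi(Y)\to\g$ is proper and affine, hence finite. It restricts to a finite surjection $\rho\colon C\to\overline\fJ$, so the irreducible variety $C$ has dimension $d+k$.

On a dense open subset of $C$, the sheaf $\mathcal H^{-d-k}(\mathcal K)=R^{2N-d}\pi_*\Ql$ is the permutation local system on the top-dimensional components of the fibres. It is non-zero, so it contains the constant sheaf. The simple summands of $\mathcal K$ with support other than $C$ contribute nothing in this degree at a general point of $C$. Therefore $\IC(C)$ is a summand of $\mathcal K$.

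If $(x,z)\in C$ and $\dim G\cdot x=d$, then \eqref{E:ss} shows that the stalk of $\mathcal K$ at $(x,z)$ vanishes in degrees greater than $-d-k$. So the stalk of $\IC(C)$ there is concentrated in degree $-d-k$. As $\rho$ is finite and surjective, $\IC(\overline\fJ)$ is a summand of $\rho_*\IC(C)$. Thus, for $X=\overline\fJ^{\,\reg}$, the complex $\IC(X)$ is concentrated in degree $-\dim X$.

Let $\widetilde X\to X$ be the normalisation. It is finite and birational, so $\IC(X)$ is the direct image of $\IC(\widetilde X)$. Hence $\IC(\widetilde X)$ is also concentrated in its lowest degree. On a normal variety, the cohomology sheaf in that degree is constant. This proves the theorem.
\end{proof}

\appendix

\section{Example: The Sheets of $\mathfrak{sp}_4$}\label{App}

Let $G=\Sp_4$ and $p=2$. The eight decomposition classes are listed in \cite[Appendix A]{Su25}. The table below distributes them among the five sheets, using the representatives chosen there; in its middle column, $\alpha$ and $\beta$ denote the simple roots.
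\[
\begin{array}{c|c|c}
\text{Sheet datum}&\text{Class representatives}&\text{Smooth}\\\hline
((2),\emptyset)&z_{1,0}+e_{2\alpha+\beta}+e_\beta,\quad e_\alpha+e_\beta&\text{yes}\\
((1),(1))&z_{1,0}+e_\beta,\quad e_{2\alpha+\beta}+e_\beta&\text{no}\\
(\emptyset,(2))&z_{1,0},\quad e_\alpha&\text{yes}\\
((1,1),\emptyset)&e_\beta&\text{yes}\\
(\emptyset,(1,1))&0&\text{yes}
\end{array}
\]

The second sheet is the whole level set $\g_{(4)}$, and its singularity can be seen without \S\ref{S:symp}. Let $\Sigma$ be the smooth variety of elements of rank $2$ in $\g\setminus\fa$. The map
\[
\K\times\Sigma\to\g_{(4)},\qquad(z,s)\mapsto z\,1_V+s
\]
is bijective. The tangent space $T_s\Sigma$ consists of the $x\in\g$ for which $\omega(x-,-)$ vanishes on $\ker s\times\ker s$. It contains $1_V$ precisely when $\ker s$ is isotropic, that is, when $s$ is nilpotent. So the map is birational, but its differential fails to be injective over $\fJ_G(e_{2\alpha+\beta}+e_\beta)$. By Zariski's main theorem, $\g_{(4)}$ is not normal along this class, which is a divisor in it.

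\end{document}
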